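\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\title{Almost No Simple 3-Polytope Has a Smooth Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{main}}

\begin{document}

\begin{abstract}
Ewald asked which combinatorial types of simple polytopes are realized by smooth lattice polytopes, or equivalently by smooth projective toric varieties. We answer the asymptotic form of this question in dimension three: the proportion of realizable types decays exponentially in the number of facets. In fact, every lattice realization of a typical simple 3-polytope has linearly many singular vertices. The proof gives a local obstruction. A certain patch of nine pentagons, with at most one exception in each smooth polytope, must describe the $G$-Hilbert scheme of $\frac1{19}(1,11,7)$, and this forces the neighboring facets to have at least nine edges. The obstruction disappears if the variety is not required to be projective.
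\end{abstract}
\maketitle

\section{Introduction}

A vertex of a simple lattice polytope is \emph{smooth} if the primitive normals of the facets through it form a lattice basis, and \emph{singular} otherwise. Polytopes with only smooth vertices are called smooth, and they correspond to smooth projective toric varieties. In 1986, Ewald asked which combinatorial types of simple polytopes have a smooth realization (see \cite[Question 1.2]{HH}). Kleinschmidt showed that all simple $d$-polytopes with $d+2$ facets do \cite{Kle}. In dimension four, Gretenkort, Kleinschmidt and Sturmfels found forbidden subcomplexes, and used them to exclude the duals of cyclic polytopes with at least seven vertices \cite{GKS}.

In dimension three, Delaunay proved that a smooth polytope has a triangular or a quadrilateral facet \cite{Del}. Other proofs were given by Ayzenberg \cite{Ayz} and by Haase and Huang, who also showed that every simple 3-polytope with at most nine facets has a smooth realization \cite{HH}. Delaunay's condition excludes the fullerenes. However, almost every simple 3-polytope has a triangular facet \cite{RW}, so these results do not decide whether smooth realizability is the rule or the exception.

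We show that it is the exception, even if a small proportion of the vertices is allowed to be singular:

\begin{theorem}
\label{main}
There is an $\varepsilon>0$ such that the following holds for all large $n$. Among the combinatorial types of simple 3-polytopes with $n$ facets, the proportion realized by a lattice polytope with at most $\varepsilon n$ singular vertices is less than $(1-10^{-9})^n$. In particular, this bound holds for the types with a smooth realization.
\end{theorem}

This settles the asymptotic form of Ewald's question in dimension three. We do not characterize the realizable types.

The main step is a rigidity statement: the combinatorics of a dodecahedron with one corner removed determines a particular crepant resolution of $\CC^3/\ZZ_{19}$ (Theorem \ref{rigid}). From it we get forbidden subcomplexes in dimension three (Theorem \ref{local}), and a polytope with 23 facets which satisfies Delaunay's condition but has no smooth realization. We also find that the number of types coming from smooth complete toric threefolds has a strictly larger exponential growth rate than the number coming from projective ones (Theorem \ref{nonproj}).

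\section{The Fan of a Simple Polytope}
\subsection{The Dual Triangulation}
Let $N\cong\ZZ^3$ be a lattice, and let
$$P=\{x\in N_\RR^*\mid \langle v,x\rangle\geq -h(v)\text{ for all } v\}$$
be a simple lattice 3-polytope, where $v$ runs over the primitive inner normals of the facets. The normal fan of $P$ meets the unit sphere in a triangulation $T$. We identify the vertices of $T$ with the vectors $v$. The degree of $v$ in $T$ is the number of edges of the corresponding facet. The triangles of $T$ correspond to the vertices of $P$, and we call them smooth or singular accordingly.

By Steinitz's theorem, the combinatorial types of simple 3-polytopes with $n$ facets correspond to the isomorphism classes of simplicial triangulations of the sphere with $n$ vertices. Such a triangulation has $2n-4$ triangles.

\subsection{Wall Relations}
Let $vw$ be an edge of $T$ whose two triangles $vwp$ and $vwq$ are smooth. Since $p$ and $q$ lie on opposite sides of the plane spanned by $v$ and $w$, there are unique integers $s(v,w)$ and $s(w,v)$ with
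$$p+q+s(w,v)\,v+s(v,w)\,w=0.$$
We write $R_{vw}$ for the left hand side, viewed as a formal linear combination of vertices of $T$. Any function on the vertices can be evaluated on $R_{vw}$. The constant function $1$ and the function $h$ give
\begin{align*}
k(vw)&=2+s(w,v)+s(v,w),\\
\ell(vw)&=h(p)+h(q)+s(w,v)h(v)+s(v,w)h(w).
\end{align*}
If $x$ is the vertex of $P$ corresponding to $vwp$, then $\ell(vw)=\langle q,x\rangle+h(q)$. Hence
$$\ell(vw)>0.$$

In the toric variety of $P$, the vertex $v$ gives a surface $D_v$ and the edge $vw$ gives a curve. The self-intersection of this curve in $D_v$ is $s(v,w)$, its anticanonical degree is $k(vw)$, and its degree with respect to $P$ is $\ell(vw)$.

If all the triangles at $v$ are smooth, the neighbors of $v$ project to the rays of a smooth complete fan in $N/\ZZ v$, and the ray $w$ carries the number $s(v,w)$. We will use the classification of these fans \cite[Section 2.5]{Ful}:
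\begin{itemize}
\item If there are at least five rays, one of them has number $-1$. Removing it (blowing down) gives a smooth complete fan, in which the numbers of its two neighbors are raised by $1$ and all other numbers are unchanged.
\item If there are four rays, the numbers in cyclic order are $(0,a,0,-a)$ for some integer $a$.
\end{itemize}

\subsection{Pentagonal Facets}
\begin{lemma}
\label{pentagon}
Let $v$ have degree five, and assume all triangles at $v$ are smooth. Then its neighbors can be listed in cyclic order $w_0,\dots,w_4$, in one of the two directions, so that
$$\big(s(v,w_0),\dots,s(v,w_4)\big)=(-m-1,\,0,\,m,\,-1,\,-1)$$
for an integer $m=m(v)\geq0$. With $R_j=R_{vw_j}$ and $y_j=s(w_j,v)$, we have
\begin{align}
R_1&=R_3+R_4, & R_2&=R_0+mR_1+R_4, \label{R}\\
y_1&=y_3+y_4, & y_2&=y_0+my_1+y_4. \label{y}
\end{align}
\end{lemma}

We now prove the lemma. Blowing up a fan with four rays gives the stated sequence for some $m\in\ZZ$. Reversing the direction exchanges $m$ and $-m-1$, so we may take $m\geq0$. The five relations are then
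\begin{align*}
R_0&=w_4+w_1-(m+1)w_0+y_0v, & R_3&=w_2+w_4-w_3+y_3v,\\
R_1&=w_0+w_2+y_1v, & R_4&=w_3+w_0-w_4+y_4v,\\
R_2&=w_1+w_3+mw_2+y_2v.
\end{align*}
In the formal sums $R_1-R_3-R_4$ and $R_2-R_0-mR_1-R_4$, every $w_j$ cancels. What remains is a multiple of $v$ which vanishes in $N$, so its coefficient is zero. This gives both \eqref{R} and \eqref{y}. $\square$

\section{Dodecahedral Caps}
\subsection{Definition of a Cap}
Whenever we discuss caps, we assume that $T$ has at least 13 vertices. A \emph{cap} is a subcomplex of $T$ isomorphic to the boundary of the icosahedron with one open triangle removed. It is a disc with 19 triangles. We call its three boundary vertices $c_i$ the \emph{corners}, and label its nine \emph{inner} vertices $a_i,b_i,d_i$. All indices are in $\ZZ/3$, and the adjacencies are as follows.
\begin{center}
\begin{tabular}{|c|l|}
\hline
vertex & neighbors, in order\\ \hline
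$a_i$ & $c_{i+1},\ c_{i-1},\ b_{i-1},\ d_i,\ b_{i+1}$ \quad(a cycle)\\ \hline
$b_i$ & $c_i,\ a_{i+1},\ d_{i+1},\ d_{i-1},\ a_{i-1}$ \quad(a cycle)\\ \hline
$d_i$ & $a_i,\ b_{i+1},\ d_{i-1},\ d_{i+1},\ b_{i-1}$ \quad(a cycle)\\ \hline
$c_i$ & $c_{i+1},\ a_{i-1},\ b_i,\ a_{i+1},\ c_{i-1}$ \quad(a path)\\ \hline
\end{tabular}
\end{center}
The table is invariant under $i\mapsto i+1$ and $i\mapsto -i$. There are 27 inner edges, and nine of them contain a corner. In the polytope, a cap is a patch of nine pentagons surrounded by a belt of three facets.

We say that a cap is \emph{tight} if at least one of its corners has degree at most eight in $T$.

Our running example is the following triangulation $T_{23}$. Start with the boundary of a tetrahedron $u_1u_2u_3u_4$. Subdivide the edge $u_3u_4$ by a new vertex joined to $u_1$ and $u_2$, and replace the triangles $u_1u_2u_3$ and $u_1u_2u_4$ by caps. The corresponding polytope has 23 facets: one quadrilateral, 18 pentagons, two hexagons and two decagons. Both caps are tight, since $u_3$ and $u_4$ have degree six.

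\begin{lemma}
\label{disjoint}
The corners of a cap have degree at least six, and its inner vertices form a connected component of the subgraph of $T$ induced on the vertices of degree five. Distinct caps have no triangle in common.
\end{lemma}

If a corner had degree five, then $c_1c_2c_3$ would be a triangle of $T$, and $T$ would be the icosahedron, which has only 12 vertices. The inner vertices are connected, have degree five, and are adjacent only to each other and to corners. This proves the first sentence. Every triangle of a cap contains an inner vertex, so a cap is the union of the triangles at its inner vertices. If two caps share a triangle, then an inner vertex of one is equal or adjacent to an inner vertex of the other. The two components then agree, and so do the caps. $\square$

\subsection{Convex Caps}
Now suppose that $T$ comes from the normal fan of $P$, so that each cap covers a region of the unit sphere. We call the cap \emph{convex} if this region has area at most $2\pi$, and \emph{smooth} if its 19 triangles are smooth. By Lemma \ref{disjoint}, at most one cap fails to be convex.

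\begin{lemma}
\label{corner}
In a smooth convex cap, $s(c,v)\leq-1$ for every corner $c$ and every inner vertex $v$ adjacent to $c$.
\end{lemma}

The boundary of the cap is a simple closed curve made of three geodesic arcs, each shorter than $\pi$. If the corners are linearly independent, the two sides of this curve are a convex spherical triangle and its complement. If they are dependent, the curve is a great circle. A convex cap is therefore a convex triangle or a hemisphere, and its angle at $c$ is at most $\pi$.

This angle is divided among four triangles. So the two triangles $cvp$ and $cvq$ at the edge $cv$ have total angle less than $\pi$ at $c$. Orient $N/\ZZ c$ so that $\det(p,v)=\det(v,q)=1$. The angle condition says that $\det(p,q)>0$, and the wall relation gives $\det(p,q)=-s(c,v)$. $\square$

\section{The Quiver of a Cap}
Throughout this section we fix a smooth convex cap. We will determine all of the numbers $s(v,w)$ on its inner edges.

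\subsection{An Inequality on Each Edge}
The following argument is an elementary case of toric Mori theory \cite{Reid}. It is a local version of the reasoning behind Delaunay's condition, and it is the one place where we need the fan to come from a polytope.

\begin{lemma}
\label{nef}
Every inner edge $vw$ satisfies $s(v,w)+s(w,v)\leq-2$.
\end{lemma}

Suppose not. Among the inner edges with $k\geq1$, choose one with $\ell$ minimal. Its two numbers add up to at least $-1$, so one of them is non-negative, say $s(v,w)\geq0$. By Lemma \ref{corner}, $v$ is an inner vertex. In the notation of Lemma \ref{pentagon}, $w$ is $w_1$ or $w_2$.

By \eqref{R}, the relation $R_{vw}$ is a sum of at least two relations of other edges at $v$, possibly with repetition. All of these are inner edges. Since $\ell$ is positive and additive, each of them has smaller $\ell$ than $vw$. Since $k$ is additive, one of them has $k\geq1$. This contradicts the choice of $vw$. $\square$

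\subsection{Counting Arrows}
For each inner edge, draw an arrow $v\to w$ if $s(v,w)\geq0$. Up to multiplicity, this is the rule for the arrows between exceptional divisors in the Ext-quiver that Aspinwall \cite{Asp} and Gaines \cite{Gai} attach to a crepant resolution. Here we do not yet know that the cap is crepant.

\begin{proposition}
\label{quiver}
After replacing $i$ by $-i$ if necessary, the orderings and the integers of Lemma \ref{pentagon} are
\begin{center}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
$v$ & $w_0$ & $w_1$ & $w_2$ & $w_3$ & $w_4$ & $m(v)$\\ \hline
$a_i$ & $b_{i-1}$ & $c_{i-1}$ & $c_{i+1}$ & $b_{i+1}$ & $d_i$ & $1$\\ \hline
$b_i$ & $d_{i+1}$ & $a_{i+1}$ & $c_i$ & $a_{i-1}$ & $d_{i-1}$ & $2$\\ \hline
$d_i$ & $d_{i-1}$ & $d_{i+1}$ & $b_{i-1}$ & $a_i$ & $b_{i+1}$ & $1$\\ \hline
\end{tabular}
\end{center}
At the corners we have
\begin{equation}
\label{chain}
s(c_i,a_{i-1})=-3,\qquad s(c_i,b_i)=-4,\qquad s(c_i,a_{i+1})=-2.
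\end{equation}
\end{proposition}

We first find the arrows. Each inner vertex has exactly two outgoing arrows, which go to the consecutive neighbors $w_1$ and $w_2$. This gives 18 arrows. An arrow $w\to v$ forces $s(v,w)\leq-2$ by Lemma \ref{nef}, so an inner vertex can receive an arrow only from its neighbor $w_0$. Thus at most nine arrows end at inner vertices. At most nine end at corners, since only nine inner edges contain a corner.

Both bounds must therefore be attained. Every inner edge at a corner is an arrow pointing to that corner, and every inner vertex receives exactly one arrow.

It follows that the two arrows out of $a_i$ go to corners. One arrow out of $b_i$ goes to $c_i$, so the other goes to $a_{i+1}$ or $a_{i-1}$. No inner vertex receives two arrows, so these three arrows form a perfect matching of the hexagon $a_1b_2a_3b_1a_2b_3$. The two perfect matchings are exchanged by $i\mapsto-i$, and we may assume that $b_i\to a_{i+1}$ for all $i$. This gives the ordering at $a_i$.

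The arrow into $b_i$ comes from a neighbor next to the pair $c_i,a_{i+1}$, that is, from $a_{i-1}$ or $d_{i+1}$. The arrows out of $a_{i-1}$ go to corners, so $d_{i+1}\to b_i$. This gives the ordering at $b_i$.

We now know that $d_i\to b_{i-1}$, so the other arrow out of $d_i$ goes to $a_i$ or $d_{i+1}$. Since $a_i$ already receives an arrow, $d_i\to d_{i+1}$. This gives the ordering at $d_i$.

Next we find the numbers. In the table, the neighbors $w_3$ and $w_4$ of each of $a_i,b_{i+1},d_i$ are the other two of these three vertices. So $y_3=y_4=-1$ at every inner vertex, and \eqref{y} becomes
\begin{equation}
\label{yy}
y_1=-2,\qquad y_2=y_0-2m-1.
\end{equation}
We apply this to each row.
\begin{itemize}
\item At $d_i$ we have $y_1=-m(d_{i+1})-1$, so $m(d_j)=1$ for all $j$. Also $y_0=s(d_{i-1},d_i)=0$, so $y_2=-3$. Since $y_2=-m(b_{i-1})-1$, we get $m(b_j)=2$ for all $j$.
\item At $b_i$ we have $y_1=-m(a_{i+1})-1$, so $m(a_j)=1$ for all $j$. Also $y_0=m(d_{i+1})=1$, so $s(c_i,b_i)=y_2=-4$.
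\item At $a_i$ we have $s(c_{i-1},a_i)=y_1=-2$. Also $y_0=s(b_{i-1},a_i)=0$, so $s(c_{i+1},a_i)=y_2=-3$.
\end{itemize}
This proves the proposition. $\square$

\section{Caps and the $G$-Hilbert Scheme}
The numbers in \eqref{chain} are the negatives of the terms of the Hirzebruch--Jung continued fraction
$$[3,4,2]=3-\frac{1}{4-\frac12}=\frac{19}{7}.$$
The later sections use only \eqref{chain}, but we can now identify the whole cap.

\begin{theorem}
\label{rigid}
The fan over a smooth convex cap of a simple lattice 3-polytope is isomorphic to the fan of the $G$-Hilbert scheme of $\CC^3$, where $G=\ZZ_{19}$ acts with weights $(1,11,7)$.
\end{theorem}

By \eqref{yy}, the relation $R_1$ at each inner vertex reads $w_0+w_2=2v$. That is,
$$2a_i=b_{i-1}+c_{i+1},\qquad 2b_i=d_{i+1}+c_i,\qquad 2d_i=d_{i-1}+b_{i-1}.$$
The last two equations give $3d_i=2d_{i-1}+c_{i-1}$. Using this three times and substituting back, we find
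\begin{align*}
19\,d_i&=4c_i+6c_{i+1}+9c_{i-1},\\
19\,b_i&=14c_i+2c_{i+1}+3c_{i-1},\\
19\,a_i&=c_i+11c_{i+1}+7c_{i-1}.
\end{align*}
The twelve vertices generate $N$, so $c_1,c_2,c_3$ is a basis of $N_\RR$. In this basis every inner vertex is congruent modulo $\ZZ^3$ to a multiple of $a_1$. Hence $N=\ZZ^3+\ZZ\cdot\frac1{19}(1,11,7)$. Every vertex has coordinate sum $1$, so the cap gives a crepant resolution of $\CC^3/G$. It is drawn below.

\begin{center}
\begin{tikzpicture}[x=0.22cm,y=0.36cm,>=stealth,every node/.style={inner sep=1pt,font=\small}]
\node (c1) at (0,19) {$c_1$}; \node (c2) at (-19,0) {$c_2$}; \node (c3) at (19,0) {$c_3$};
\node (a1) at (-4,1) {$a_1$}; \node (a2) at (10,7) {$a_2$}; \node (a3) at (-6,11) {$a_3$};
\node (b1) at (1,14) {$b_1$}; \node (b2) at (-12,3) {$b_2$}; \node (b3) at (11,2) {$b_3$};
\node (d1) at (3,4) {$d_1$}; \node (d2) at (2,9) {$d_2$}; \node (d3) at (-5,6) {$d_3$};
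\draw (c1)--(c2)--(c3)--(c1);
\foreach \s/\t in {a1/c2,a1/c3,a2/c3,a2/c1,a3/c1,a3/c2,b1/c1,b2/c2,b3/c3,b1/a2,b2/a3,b3/a1,d1/d2,d2/d3,d3/d1,d1/b3,d2/b1,d3/b2}
 {\draw[->] (\s)--(\t);}
\foreach \s/\t in {a1/b2,b2/d1,d1/a1,a2/b3,b3/d2,d2/a2,a3/b1,b1/d3,d3/a3}
 {\draw[dashed] (\s)--(\t);}
\end{tikzpicture}\\
Figure 5.1: A Smooth Convex Cap and Its Quiver
\end{center}

We compare this with the construction of the $G$-Hilbert scheme by Craw and Reid \cite{CR}. There, lines leave each corner with strengths given by the continued fraction. When two lines meet, the strictly stronger one continues with its strength reduced by $1$, and the other stops. The resulting triangles are then tessellated regularly.

In our case, the line of strength 2 from $c_i$ stops at $a_{i+1}$. The line of strength 3 passes through $a_{i-1}$ and stops at $b_{i+1}$. The line of strength 4 passes through $b_i$ and $d_{i+1}$ and stops at $d_{i-1}$. These lines cover exactly the 18 arrows. The nine dashed edges are the regular tessellations of the three triangles $c_{i+1}b_{i-1}d_{i-1}$, so the two triangulations agree. $\square$

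\section{A Local Obstruction}
We next look at the three facets surrounding a cap.

\begin{lemma}
\label{nine}
A smooth complete two-dimensional fan with three consecutive numbers $-3,-4,-2$ has at least nine rays.
\end{lemma}

Call these three rays $\lambda,\mu,\rho$. Blow down until four rays remain. We must show that this takes at least five steps, and there are two cases.

\begin{enumerate}
\item[Case 1:] The ray $\mu$ is removed, or remains with number $0$. Then its number is raised three times, after which it is removed or raised again. This accounts for four steps, each of which removes $\mu$ or a current neighbor of $\mu$. The first of them removes $\lambda$ or $\rho$. That ray began with number at most $-2$, so there was an earlier step.
\item[Case 2:] The ray $\mu$ remains with a nonzero number. Then its two final neighbors have number $0$. So each of $\lambda$ and $\rho$ is either raised to $-1$ and removed, or raised to $0$. Thus at least three steps remove $\lambda$ or its neighbor on the side away from $\mu$, and at least two steps do the same for $\rho$. No step is counted twice, since $\lambda$, $\rho$ and these two neighbors are distinct when there are at least five rays. $\square$
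\end{enumerate}

\begin{theorem}
\label{local}
A simple lattice 3-polytope with at least 13 facets and with $j$ singular vertices has at most $7j+1$ tight caps. In particular, no smooth 3-polytope has two tight caps.
\end{theorem}

Take a convex tight cap, and a corner $c$ of degree at most eight. Suppose that the cap is smooth and that all triangles at $c$ are smooth. Then the fan in $N/\ZZ c$ is smooth, and it contains the numbers \eqref{chain}. This contradicts Lemma \ref{nine}.

So for each convex tight cap there is a singular triangle which either lies in the cap, or contains one of its corners of degree at most eight. By Lemma \ref{disjoint}, a triangle lies in at most one cap. Also, a vertex of degree at most eight is a corner of at most two caps, since each cap uses four of its triangles. A singular triangle therefore accounts for at most $1+3\cdot2=7$ caps. Adding the one cap that may not be convex gives the bound. $\square$

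Returning to our example, $T_{23}$ has two tight caps. Its polytope therefore has no smooth realization, although it has a quadrilateral facet.

\section{Counting Triangulations}
It remains to show that most triangulations have many tight caps. We use the insertion argument of Kesten's pattern theorem \cite{Kes}, which was developed for planar maps in \cite{BGR}. In our case it is short enough to give in full.

\subsection{Grafting}
To \emph{graft} a triangle of $T$, we join its three vertices to a new central vertex, and then replace one of the three new triangles by a cap. There are three ways to do this, and each adds ten vertices. The central vertex has degree six, so the new cap is tight. Its other two corners each gain four neighbors, so they have degree at least seven.

\begin{lemma}
\label{graft}
Let $T$ have at least 13 vertices, and let $T'$ be obtained by grafting some of the triangles of $T$. Then every tight cap of $T'$ is either one of the new caps or a tight cap of $T$.
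\end{lemma}

Take a cap of $T'$ that is not one of the new caps. By Lemma \ref{disjoint}, its inner vertices are all vertices of $T$. Suppose that one of them, $z$, lies on a grafted triangle. Since $z$ has degree five in $T'$, it is not a corner of the new cap in that triangle. It is therefore adjacent to all three of those corners, and they have degree at least six. But an inner vertex of a cap has at most two neighbors of degree other than five.

So no triangle at an inner vertex was grafted, and our cap is a cap of $T$. Grafting does not lower degrees, so if this cap is tight in $T'$, it is tight in $T$. $\square$

\begin{proposition}
\label{count}
Let $\mathcal C$ be a set of isomorphism classes of triangulations that is closed under grafting. Suppose that for every $n$, at most $A\gamma^n$ of its members have $n$ vertices. Let $C(n,r)$ be the number of members with $n$ vertices and at most $r$ tight caps. Then for $n\geq13$ and $f=2n-4$,
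$$C(n,r)\leq 6Af(f+1)\binom{f+r}{r}\frac{\gamma^n}{(1+3\gamma^{-10})^{f}}.$$
\end{proposition}

Fix $g$ with $0\leq g\leq f$. Choose one representative $T$ of each class counted by $C(n,r)$, and graft $g$ of its triangles in every possible way. This gives $C(n,r)\binom fg3^g$ triangulations in $\mathcal C$, each with $n+10g$ vertices.

We bound the number of times that one isomorphism class $T'$ occurs. By Lemma \ref{graft}, $T'$ has at most $g+r$ tight caps. So there are at most $\binom{g+r}{r}\leq\binom{f+r}{r}$ possibilities for the set of new caps. In each new cap, the central vertex is the only corner of degree six. The set of new caps therefore determines $T$, and it determines the grafts up to an automorphism of $T$. An automorphism is determined by the image of one ordered triangle, so there are at most $6f$ of them. It follows that
$$C(n,r)\binom fg3^g\leq 6f\binom{f+r}{r}A\gamma^{n+10g}.$$
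Dividing by $\gamma^{10g}$ and summing over $g$ proves the proposition. $\square$

\subsection{Proof of the Main Theorem}
Tutte showed that the number of rooted triangulations of the sphere with $n$ vertices is
$$\frac{2\,(4n-11)!}{(n-2)!\,(3n-7)!},$$
which is asymptotic to a positive constant times $n^{-5/2}\gamma^n$, where $\gamma=256/27$ \cite{Tut}. Each isomorphism class has between $1$ and $6f$ rootings. So the number $t_n$ of combinatorial types of simple 3-polytopes with $n\geq4$ facets satisfies
$$Bn^{-7/2}\gamma^n\leq t_n\leq A\gamma^n$$
for some positive constants $A$ and $B$.

Let $\mathcal C$ be the set of all triangulations, and let $r=\lfloor7\varepsilon n\rfloor+1$. By Theorem \ref{local}, at most $C(n,r)$ types have a lattice realization with at most $\varepsilon n$ singular vertices. Proposition \ref{count} and the bound $\binom{f+r}{r}\leq(e(f+r)/r)^r$ give
$$\limsup_{n\to\infty}\left(\frac{C(n,r)}{t_n}\right)^{1/n}\leq\left(\frac{e(2+7\varepsilon)}{7\varepsilon}\right)^{7\varepsilon}(1+3\gamma^{-10})^{-2}.$$
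Since $\gamma^{10}<5.9\cdot10^9$, the last factor is less than $1-10^{-9}$. The first factor tends to $1$ as $\varepsilon\to0$. Choosing $\varepsilon$ small enough, we have proved:

\begin{mainagain}
There is an $\varepsilon>0$ such that the following holds for all large $n$. Among the combinatorial types of simple 3-polytopes with $n$ facets, the proportion realized by a lattice polytope with at most $\varepsilon n$ singular vertices is less than $(1-10^{-9})^n$. In particular, this bound holds for the types with a smooth realization.
\end{mainagain}

The same bound holds for the types that can be made smoothly realizable by at most $\varepsilon n/2$ moves, where a move truncates a vertex or an edge of the polytope, or flips an edge of $T$. Such a move removes at most two triangles of $T$, and changes the degrees of no old vertices except theirs. By the count in the proof of Theorem \ref{local}, it destroys at most 14 tight caps. So these types also have at most $7\varepsilon n+1$ tight caps.

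\section{Non-Projective Toric Threefolds}
We now show that the obstruction depends on projectivity. The twisted subdivision in the next proof is the operation used by Suyama in \cite{Suy}.

\begin{lemma}
\label{twist}
A smooth three-dimensional cone has a smooth subdivision which leaves its boundary unchanged and has the combinatorial type of a cap.
\end{lemma}

Let the cone have basis $c_1,c_2,c_3$, and put $q_1=c_2$ and $q_5=c_3$. Take star subdivisions, in order, at
$$q_3=c_1+c_2+c_3,\qquad p=q_1+q_3+q_5,\qquad q_2=q_1+q_3,\qquad q_4=q_3+q_5.$$
The result is smooth. Its triangles are $c_1q_jq_{j+1}$ for $1\leq j\leq4$, and $pq_jq_{j+1}$ for $j\in\ZZ/5$.

Let $v_j=p+q_j$. Subdivide each triangle $pq_jq_{j+1}$ first at $v_j$ and then at $v_{j+1}$. This replaces it by the three smooth triangles
$$pv_jv_{j+1},\qquad v_jv_{j+1}q_{j+1},\qquad v_jq_jq_{j+1}.$$
These subdivisions agree along the edges $pq_j$ and leave the edges $q_jq_{j+1}$ unchanged, so together they form a fan. The $q_j$ and $v_j$ form a pentagonal antiprism, whose two pentagons are coned to $c_1$ and $p$, except for the triangle $c_1q_5q_1=c_1c_3c_2$. This is an icosahedron with one triangle removed. $\square$

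In our example, we apply the lemma to two cones in the fan of the blowup of $\PP^3$ along a line. We see that $T_{23}$ is the triangulation of a smooth complete toric threefold. By Theorem \ref{local}, no such threefold is projective.

\begin{theorem}
\label{nonproj}
Let $\delta_n$ and $\tau_n$ be the numbers of triangulations with $n$ vertices, up to isomorphism, that come from smooth projective and from smooth complete toric threefolds, respectively. Put $\delta=\limsup\delta_n^{1/n}$ and $\tau=\limsup\tau_n^{1/n}$. Then
$$\delta\leq\frac{\tau}{(1+3\tau^{-10})^2}<\tau\leq\frac{256}{27}.$$
\end{theorem}

Since $1\leq\tau_n\leq t_n$ for $n\geq4$, we have $1\leq\tau\leq256/27$. Let $\mathcal C$ be the set of triangulations of smooth complete fans. It is closed under grafting, because we can take the star subdivision of a maximal cone and then apply Lemma \ref{twist}. It satisfies the hypothesis of Proposition \ref{count} for every $\gamma>\tau$. Theorem \ref{local} gives $\delta_n\leq C(n,1)$ for $n\geq13$, so $\delta\leq\gamma(1+3\gamma^{-10})^{-2}$. Now let $\gamma$ tend to $\tau$. $\square$

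\section{Future Directions}
The constant $10^{-9}$ comes from a single patch with ten vertices, and we have not tried to optimize it. It would be interesting to find the value of $\delta$.

Our obstruction needs a belt of three facets. It says nothing about flag polytopes, which have no such belts, and we do not know whether almost all of these also fail to have a smooth realization.

Finally, Suyama proved that every triangulation of the sphere with at most 18 vertices comes from a smooth complete fan \cite{Suy}. Lemma \ref{twist} shows that inserting caps cannot produce a triangulation without such a fan, and our results do not decide whether one exists.

\end{document}
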